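# Operator subalgebras of Fourier algebras, and Arens regularity and operator amenability of Beurling–Fourier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier algebra of every infinite compact group, including the Wiener algebra ℓ¹(ℤ), contains an infinite-dimensional closed unital subalgebra that is completely isomorphic to an operator algebra, and hence Arens regular. We also characterize Arens regularity and operator amenability of Beurling–Fourier algebras for all central weights on all compact groups.

## 1. Introduction

Let $G$ be a compact group, and let $\|\cdot\|$ be the norm of its Fourier algebra $A(G)$. Write $u=\sum_{\pi\in\widehat G}u_\pi$, where $u_\pi$ lies in the space $A_\pi$ spanned by the coefficients of $\pi$.

A *central weight* is a function $\omega:\widehat G\to[1,\infty)$ with $\omega(\tau)\le\omega(\pi)\omega(\sigma)$ whenever $\tau\subset\pi\otimes\sigma$. (The assumption $\inf\omega>0$ in [LS] forces $\omega\ge1$, by taking tensor powers.) The Beurling–Fourier algebra $A(G,\omega)$ of [LS, LST] has norm $\|u\|_\omega=\sum_\pi\omega(\pi)\|u_\pi\|$. Put
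$$\Omega(\pi)=\omega(\pi)\omega(\bar\pi),\qquad \Theta(\pi,\sigma)=\sum_{\tau\subset\pi\otimes\sigma}\frac{\omega(\tau)}{\omega(\pi)\omega(\sigma)}P_\tau ,$$
where the $P_\tau$ are the isotypic projections on $H_\pi\otimes H_\sigma$.

### Previous results

Lee and Samei [LS] proved the following.

1. For $n\ge1$, $A(SU(2)^{2^n})$ has an infinite-dimensional closed unital Arens regular subalgebra.
2. If $\lim_{\pi\to\infty}\limsup_{\sigma\to\infty}\|\Theta(\pi,\sigma)\|=0$, then $A(G,\omega)$ and its even duals are Arens regular.
3. $A(G,\omega)$ is operator amenable if $\Omega$ is bounded. For infinite $G$, it is not operator amenable if $\Omega(\pi)\to\infty$.

The strongest extension of (1) that I know is due to Ghandehari, Lee, Samei and Spronk [GLSS], using an estimate of Collins, Lee and Śniady [CLS]. For certain products of $SU(n)$, they obtain subalgebras completely isomorphic to operator algebras. They remark that this "seems to be a non-commutative phenomenon".

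The estimate of [CLS], together with (2), gives Arens regularity for the weights $d_\pi^a$, $a>0$, on $SU(n)$. Sufficient conditions for related algebras appear in [LSS, AS]. For abelian $G$, Arens regularity and amenability of $A(G,\omega)$ were characterized by Craw–Young [CY] and Grønbæk [Gr].

### New results

We replace each of (1)–(3) by a characterization. A *Q-algebra* is a Banach algebra isomorphic to a quotient of a uniform algebra.

**Theorem A.** *For every infinite compact group $G$, $A(G)$ has an infinite-dimensional closed subalgebra containing $1$ that is completely isomorphic to an operator algebra and is a Q-algebra. In particular, this subalgebra is Arens regular.*

*For locally compact $G$, such a subalgebra (with its own identity) exists if and only if $G$ has an infinite compact open subgroup.*

Let $\mathcal S$ be the set of pairs $(\pi,\xi)$ with $\pi\in\widehat G$ and $\xi\in H_\pi$ a unit vector. Define the symmetric function
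$$\theta((\pi,\xi),(\sigma,\eta))=\langle\Theta(\pi,\sigma)\,\xi\otimes\eta,\ \xi\otimes\eta\rangle\in[0,1].$$
A sequence in $\widehat G$ or in $\mathcal S$ *escapes* if its representations are pairwise distinct. A function of two variables *0-clusters* if its iterated limit along any two escaping sequences is $0$ whenever it exists.

**Theorem B.** *Let $G$ be compact and let $\omega$ be a central weight.*

1. *$A(G,\omega)$ is Arens regular if and only if $\theta$ 0-clusters. In that case all its even duals are Arens regular.*
2. *If $G$ is a Lie group, this holds if and only if the function*
$$\|\Theta(\pi,\sigma)\|=\max_{\tau\subset\pi\otimes\sigma}\frac{\omega(\tau)}{\omega(\pi)\omega(\sigma)}$$
*0-clusters.*
3. *If $G$ is a nontrivial connected Lie group and $\omega(\pi)=d_\pi^a$ with $a>0$, this holds if and only if the Lie algebra of $G$ is simple.*
4. *The criterion in (2) is not necessary for general $G$. It fails for a weight on a product of finite groups.*

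**Theorem C.** *Let $G$ be compact and let $\omega$ be a central weight. Then $A(G,\omega)$ is operator amenable if and only if $\Omega$ is bounded. If $A(G,\omega)$ has an operator virtual diagonal of norm $K$, then $\Omega\le K^2$, and this bound is sharp.*

## 2. Proof of Theorem A

We use the following standard facts [E].

- For compact $G$, a coefficient $\langle\rho(\cdot)\xi,\eta\rangle$ of a continuous unitary representation has norm at most $\|\xi\|\|\eta\|$.
- Every element of $A(G)$ is a coefficient of the regular representation $\lambda$ for which equality holds.
- The translations $L_xu=u(x^{-1}\cdot)$ are isometric, and restriction to a closed subgroup is contractive.

### 2.1. A criterion, and reduction to Lie groups

Say that a closed subalgebra $B\subset A(G)$ has *property (N)* if, for all $u,u'\in B$,
$$uu'=\sum_i\big(\alpha_i(u)\,a_iu'+\alpha_i(u')\,a_iu\big)+\sum_j\beta_j(u)\beta'_j(u')\,b_j .$$
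Here $\alpha_i,\beta_j,\beta_j'\in B^*$ and $a_i,b_j\in A(G)$ are required to satisfy
$$\sum_i\|\alpha_i\|\|a_i\|+\sum_j\|\beta_j\|\|\beta_j'\|\|b_j\|<\infty.$$

A slice map $\alpha\otimes\mathrm{id}$ on $B\otimes_{\min}B$ has cb norm $\|\alpha\|$. Multiplication by $a$ on $A(G)$ has cb norm at most $\|a\|$. Thus (N) makes multiplication completely bounded on $B\otimes_{\min}B$, and hence on the Haagerup tensor product. By Blecher's theorem [B], this last property means that $B$ is completely isomorphic to an operator algebra.

In the same way, multiplication is bounded on the Banach injective tensor product. By Varopoulos's theorem [V], a commutative Banach algebra with this property is a Q-algebra. So it suffices to construct subalgebras with (N).

Property (N) is preserved by isometric homomorphisms between Fourier algebras. These include inflation from a quotient of a compact group and extension by zero from an open subgroup. The "if" part of the locally compact statement therefore follows from the compact case.

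For "only if", the identity of the subalgebra is $1_U$ for a nonempty compact open set $U$. The subgroup $\{x:xU=U\}$ is compact and open. If it is finite, then $G$ is discrete, $U$ is finite, and the subalgebra is finite-dimensional.

**Profinite groups.** Let $G$ be infinite and profinite. Choose pairwise disjoint cosets $C_1,C_2,\dots$ of open subgroups, so that $\|1_{C_n}\|=1$.

Each $C_n$ contains a clopen set $U_n$ with $\|1_{U_n}\|\ge2^n$. Indeed, a $[0,1]$-valued locally constant function is a convex combination of indicators of clopen sets. So if there were no such $U_n$, then $A(G)$ would contain an isomorphic copy of $C(C_n)$, and hence of $c_0$. This contradicts the weak sequential completeness of $A(G)$.

For a finite sum $u=a_0+\sum a_n1_{U_n}$, we have $|a_0|\le\|u\|$ and
$$|a_n|\|1_{U_n}\|=\|(u-a_0)1_{C_n}\|\le2\|u\|.$$
If $u'$ is another such sum, then
$$uu'=a_0u'+a_0'u-a_0a_0'+\sum a_na_n'1_{U_n}.$$
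Hence the closed span of $1$ and the $1_{U_n}$ has (N).

Every other infinite compact group has a Lie quotient of positive dimension. So for the rest of this section, **$G$ is a compact Lie group containing a circle subgroup $\mathbb T$**.

### 2.2. Two lemmas

In both lemmas, $X\subset G$ is a nonempty finite set, and $V$ is a neighbourhood of $e$ such that the sets $xV$, $x\in X$, are pairwise disjoint.

**Lemma 1.** *There is $v\in A(G)$, equal to $1$ near $e$ and to $0$ off $V$, with $\|v\|\le\frac32$ and*
$$\Big\|\sum_{x\in X}c_xL_x(vw)\Big\|\le\tfrac32\|c\|_{\ell^2}\|w\|\qquad(c\in\mathbb C^X,\ w\in A(G)).$$

*Proof.* Choose an open set $O\ni e$ with $OO^{-1}\subset V$. Choose a compact set $E\subset O$ whose Haar measure satisfies $|O|\le\frac94|E|$. Then $v=|E|^{-1}\langle\lambda(\cdot)1_E,1_O\rangle$ has the first three properties.

Write $w=\langle\lambda(\cdot)\xi,\eta\rangle$ with $\|\xi\|\|\eta\|=\|w\|$. The displayed sum is the coefficient of $\lambda\otimes\lambda$ given by the vectors $|E|^{-1}1_E\otimes\xi$ and $\sum_x\bar c_x1_{xO}\otimes\lambda(x)\eta$. The summands of the second vector are orthogonal, which gives the bound. ∎

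The next lemma uses classical devices from the symbolic calculus of $A(\mathbb T)$: Rudin–Shapiro polynomials, separated frequencies, and Wiener's triangle function. See [K].

**Lemma 2.** *For each integer $p\ge1$ there is $c_p>0$, depending only on $p$, with the following property. For every $\Lambda\ge1$ there is $g\in A(G)$, vanishing off $V$, such that:*

*(a) $\big\|\sum_{x\in X}c_xL_x(g^m)\big\|\le\|c\|_{\ell^2}\,\Lambda^{\min(m,p)}$ for all $m\ge1$ and $c\in\mathbb C^X$;*

*(b) if $u\in A(G)$ agrees on $V$ with a polynomial $\sum_{m\ge0}b_mg^m$, then $\|u\|\ge c_p\Lambda^p|b_p|$.*

*Proof.* We first work in $A(\mathbb T)$. Let $N$ be a power of two with $\Lambda^2/2<N\le\Lambda^2$. Choose Rudin–Shapiro signs so that $q(z)=(2N)^{-1/2}\sum_{j=1}^N\pm z^j$ satisfies $|q|\le1$ on $\mathbb T$. Then $\|q\|\ge\Lambda/2$. By Cauchy–Schwarz, $\|q^m\|\le\sqrt{mN}\le2^m\Lambda$. Put
$$Q_0(z)=\frac1{4p}\sum_{i=0}^{p-1}q\big(z^{(pN+1)^i}\big).$$
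Expand $Q_0^m$ into $p^m$ products and group equal factors in each product. This gives
$$\|Q_0^m\|\le2^{-m}\Lambda^{\min(m,p)}.$$

Write the frequencies of $Q_0^p$ in base $pN+1$. Those with all $p$ digits nonzero come exactly from the product of the $p$ distinct summands. Hence
$$\|Q_0^p\|\ge p!\,(4p)^{-p}\|q\|^p\ge c_p\Lambda^p,\qquad c_p=p!\,(8p)^{-p}.$$
Let $Q=z^DQ_0$ with $D>p\deg Q_0$. The frequencies of $Q^p$ occur in no other power of $Q$, so
$$\Big\|\sum b_mQ^m\Big\|\ge c_p\Lambda^p|b_p|.\tag{1}$$

By Frobenius reciprocity, the character $z$ of $\mathbb T$ occurs in some irreducible representation of $G$. It therefore extends to a function $\varphi\in A(G)$ of norm one. Take $v$ from Lemma 1, and an integer $K\ge2$ such that $v=1$ on the arc $I=\{e^{it}:|t|\le2\pi/K\}$. Set $g=v\,Q(\varphi^K)$. Lemma 1 with $w=v^{m-1}Q(\varphi^K)^m$ gives (a).

For (b), let $\Delta(e^{it})=\max(0,1-K|t|/2\pi)$ for $|t|\le\pi$. This function has nonnegative Fourier coefficients, and $\sum_{\kappa^K=1}\Delta(\kappa z)=1$. Consider the map
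$$w\mapsto\sum_{\kappa^K=1}(\Delta w)(\kappa\,\cdot).$$
It sends each $z^n$ to a function with nonnegative Fourier coefficients and value $1$ at $1$. So it is a contraction on $A(\mathbb T)$. Since $\Delta$ vanishes off $I$, it sends $u|_{\mathbb T}$ to $\sum b_mQ(z^K)^m$. Now apply (1). ∎

### 2.3. The construction

For $k\ge0$ put
$$r_k=1-2^{-k},\qquad \varepsilon_k=2^{-k-1},\qquad M_k=3^{k+3},\qquad \Lambda_k=2^{k/8}.$$
Fix $p=80$, so that $\Lambda_k^p=2^{10k}$. Let $Z_k$ be the group of $M_k$-th roots of unity. Since $3^4<2^7$,
$$\sum_kM_k^{1/2}2^{-7k/8}<\infty.\tag{2}$$
The letter $C$ denotes absolute constants.

**Step 1. A function with many plateaus.** We construct $h\in A(G)$ and pairwise disjoint nonempty open sets $W_{k,\zeta}$, for $k\ge0$ and $\zeta\in Z_k$, such that
$$h=r_k\zeta\ \text{ on }W_{k,\zeta},\qquad \|h^n\|\le Cn\quad(n\ge1).\tag{3}$$

Start with $h_0=0$ and any disjoint nonempty open sets $O_{0,\zeta}$. Suppose that $h_k=r_k\zeta$ on disjoint nonempty open sets $O_{k,\zeta}$. In each $O_{k,\zeta}$ choose two disjoint nonempty open sets $W_{k,\zeta}$ and $W'_{k,\zeta}$.

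For $\zeta'\in Z_{k+1}$, let $\zeta\in Z_k$ be a nearest point, and put $\beta_{\zeta'}=r_{k+1}\zeta'-r_k\zeta$. Then
$$|\beta_{\zeta'}|\le2^{-k-1}+\pi/M_k\le\tfrac23\,2^{-k}.$$
Choose points $x_{\zeta'}$ and a neighbourhood $V$ of $e$ such that the sets $x_{\zeta'}V$ are disjoint and $x_{\zeta'}V\subset W'_{k,\zeta}$. With $v$ from Lemma 1, put
$$h_{k+1}=h_k+\sum_{\zeta'}\beta_{\zeta'}L_{x_{\zeta'}}v.$$
Then $h_{k+1}=r_{k+1}\zeta'$ on an open neighbourhood $O_{k+1,\zeta'}\subset x_{\zeta'}V$ of $x_{\zeta'}$.

The translates of $v$ have pairwise zero products. So the binomial theorem and Lemma 1 give
$$\|h_{k+1}^n-h_k^n\|\le M_{k+1}^{1/2}\sum_{m=1}^n\binom nm r_k^{n-m}2^{-km}=M_{k+1}^{1/2}(1-r_k^n)\le nM_{k+1}^{1/2}2^{-k}.$$
By (2), $h=\lim h_k$ exists in $A(G)$ and $\|h^n\|\le Cn$. The values of $h_k$ on $W_{k,\zeta}$ are never changed later, so (3) holds.

**Step 2. The generator.** For each $k$, choose points $y_{k,\zeta}$ and a neighbourhood $V_k$ of $e$ with $y_{k,\zeta}V_k\subset W_{k,\zeta}$. Let $g_k$ be given by Lemma 2 for these data and $\Lambda=\Lambda_k$. Define
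$$f=h+\sum_k\varepsilon_k\sum_{\zeta\in Z_k}\zeta\,L_{y_{k,\zeta}}g_k .$$
The series converges by Lemma 2(a) and (2). Let $B$ be the closed unital subalgebra generated by $f$.

**Step 3. Powers of $f$.** For $n\ge1$ we have $f^n=h^n+\sum_kw_{k,n}$ pointwise, where
$$w_{k,n}=\sum_{\zeta\in Z_k}\zeta^nL_{y_{k,\zeta}}\big((r_k+\varepsilon_kg_k)^n-r_k^n\big).$$
Put
$$S_{k,n}=M_k^{1/2}\sum_{m=1}^n\binom nm r_k^{n-m}\varepsilon_k^m\Lambda_k^{\min(m,p)}.$$
Lemma 2(a) and the disjointness of the sets $W_{k,\zeta}$ give
$$\|w_{k,n}\|\le S_{k,n},\qquad\|w_{k,n}w_{k,l}\|\le S_{k,n+l},\qquad w_{k,n}w_{k',l}=0\quad(k\ne k').\tag{4}$$
For the middle bound, note that the polynomial $((r+\varepsilon t)^n-r^n)((r+\varepsilon t)^l-r^l)$ in $t$ has nonnegative coefficients, dominated by those of $(r+\varepsilon t)^{n+l}-r^{n+l}$.

Since $r_k+\varepsilon_k=1-\varepsilon_k$ and $M_k^{1/2}\le 6\cdot2^k$, we always have
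$$S_{k,n}\le6\cdot2^{11k}e^{-n\varepsilon_k}.\tag{5}$$
If $2^k\ge n$, then $n\varepsilon_k\le1$. Using $\binom nm\le n^m/m!$, we then get
$$S_{k,n}\le2M_k^{1/2}\,t\max(1,t)^{p-1},\qquad\text{where } t=n2^{-7k/8}\le n^{1/8}.\tag{6}$$

Let $\mathcal K_n=\{k:n^{1/2}\le2^k\le n^2\}$. Then
$$\sum_kS_{k,n}\le Cn^{11},\qquad\sum_{k\notin\mathcal K_n}S_{k,n}\le Cn.\tag{7}$$
For the first bound, use (5) when $2^k<n$, and use (6) and (2) otherwise. For the second, (5) shows that the terms with $2^k<n^{1/2}$ total at most $Cn^{11/2}e^{-\sqrt n/2}$. When $2^k>n^2$ we have $t\le1$ in (6), and (2) applies.

Set $w_n=\sum_{k\in\mathcal K_n}w_{k,n}$ and $s_n=f^n-w_n$, with $w_0=0$ and $s_0=1$. By (3), (4) and (7),
$$\|s_n\|\le C(1+n),\qquad\|w_nw_l\|\le C(n+l)^{11},\qquad w_nw_l=0\ \text{ if }l>n^4.\tag{8}$$

**Step 4. Coefficient functionals.** We claim that for every finite sum $u=\sum_ja_jf^j$,
$$|a_n|\le C(1+n)^{-10}\|u\|.\tag{9}$$

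The powers of $g_k$ are bounded by Lemma 2(a), so $|g_k|\le1$. Hence $|f(y_{k,\zeta})-\zeta|\le2^{1-k}$, and the compact set $f(G)$ contains the unit circle. It follows that $|a_j|\le\|u\|_\infty\le\|u\|$ for all $j$. This settles (9) for $n<p$.

For $n\ge p$, choose $k$ with $2^k\le n<2^{k+1}$. On $V_k$, the function $u(y_{k,\zeta}\,\cdot)$ equals $\sum_ja_j\zeta^j(r_k+\varepsilon_kg_k)^j$. So Lemma 2(b) gives
$$\Big|\sum_{j\ge p}a_j\binom jp r_k^{j-p}\zeta^j\Big|\le C2^{k(p-10)}\|u\|\qquad(\zeta\in Z_k).$$
Multiply by $\zeta^{-n}$ and average over $Z_k$. Since $n<M_k$,
$$|a_n|\binom np r_k^{n-p}\le C2^{k(p-10)}\|u\|+\|u\|\sum_{j>M_k}\binom jp r_k^{j-p}.$$
For $j>M_k$ we have $2^k\le j^{2/3}$. The last sum is therefore at most $2^p\sum_jj^pe^{-j^{1/3}}\le C$. Also $\binom np r_k^{n-p}\ge(n/p)^p/16$. This proves (9).

**Step 5. Property (N).** By (9), the powers of $f$ are linearly independent, so $B$ is infinite-dimensional. Moreover, $u\mapsto a_n$ extends to a functional $\alpha_n\in B^*$ with $\|\alpha_n\|\le C(1+n)^{-10}$. By (8),
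$$\sum_n\|\alpha_n\|\|s_n\|<\infty,\qquad\sum_{n,l}\|\alpha_n\|\|\alpha_l\|\|w_nw_l\|\le C\sum_{n\ge1}n^{-10}\sum_{l=n}^{n^4}l<\infty .$$

Put $Tu=\sum_n\alpha_n(u)s_n$. If $u,u'$ are polynomials in $f$, then $u-Tu=\sum_n\alpha_n(u)w_n$, and likewise for $u'$. Multiplying these two identities gives
$$uu'=(Tu)u'+(Tu')u-(Tu)(Tu')+\sum_{n,l}\alpha_n(u)\alpha_l(u')\,w_nw_l .$$
By continuity this holds on all of $B$. Thus $B$ has (N), and Theorem A is proved. ∎

**Remark.** It is asserted in [LS] that a Beurling algebra with nontrivial weight is never a closed subalgebra of a group algebra. There is a simple counterexample. The integer powers of $f=z_0\exp(i\operatorname{Re}z_1+i\operatorname{Re}z_2)\in A(\mathbb T^3)$ have disjoint Fourier supports. The classical estimate $\|e^{in\cos t}\|\asymp(1+|n|)^{1/2}$ [K] then shows that their closed span is isomorphic to $\ell^1(\mathbb Z,1+|n|)$.

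## 3. Proof of Theorem B(1)

Write $A=A(G,\omega)$. Necessity adapts the thinning argument of [CY]. Sufficiency uses the splitting of the bidual from [DL, LS].

### Necessity

Suppose that $\theta$ does not 0-cluster. Then there are $\epsilon>0$ and escaping sequences $s_m=(\pi_m,\xi_m)$ and $t_n=(\sigma_n,\eta_n)$ with $\lim_n\theta(s_m,t_n)>\epsilon$ for every $m$.

Let $E_{m,n}$ be the finite set of constituents of $\pi_m\otimes\sigma_n$. For fixed $\pi$ and $\tau$, only finitely many $\sigma$ satisfy $\tau\subset\pi\otimes\sigma$, because this forces $\sigma\subset\bar\pi\otimes\tau$. We can therefore select subsequences, in the order $s_1,t_1,s_2,t_2,\dots$, so that:

- $\theta(s_m,t_n)>\epsilon$ for $m\le n$;
- the sets $E_{m,n}$ created at each step avoid those created at earlier steps.

Then $E=\bigcup_{m\le n}E_{m,n}$ is disjoint from every $E_{m,n}$ with $m>n$. Consider the bounded functional $T(u)=\sum_{\tau\in E}\omega(\tau)u_\tau(e)$ and the norm-one elements
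$$u_m=\frac{\langle\pi_m(\cdot)\xi_m,\xi_m\rangle}{\omega(\pi_m)},\qquad v_n=\frac{\langle\sigma_n(\cdot)\eta_n,\eta_n\rangle}{\omega(\sigma_n)}.$$
We have $T(u_mv_n)=\theta(s_m,t_n)>\epsilon$ for $m\le n$, and $T(u_mv_n)=0$ for $m>n$. Hence $A$ is not Arens regular.

### Sufficiency

Suppose that $\theta$ 0-clusters. Give $\mathcal S$ the discrete topology, and let $\mathcal S_\pi$ be the fibre over $\pi$. Let $\partial\subset\beta\mathcal S$ be the complement of the union of the clopen sets $\overline{\mathcal S_\pi}$. Each function $\theta(s,\cdot)$ extends continuously to $\beta\mathcal S$. For positive $\mu\in\ell^1(\mathcal S)$ and a positive Radon measure $\nu$ on $\beta\mathcal S$, put
$$[\mu,\nu]=\sum_s\mu(s)\int\theta(s,\cdot)\,d\nu .$$
This is weak\* continuous in $\nu$.

For $u\in A$, fix a singular value decomposition
$$u=\sum_jc_j\,\omega(\pi_j)^{-1}\langle\pi_j(\cdot)\xi_j,\xi_j'\rangle.$$
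Here $\xi_j,\xi'_j$ are unit vectors, $c_j\ge0$, and $\sum_{\pi_j=\pi}c_j=\|u_\pi\|_\omega$. Set $\mu_u=\sum_jc_j(\delta_{(\pi_j,\xi_j)}+\delta_{(\pi_j,\xi'_j)})$.

The $\tau$-component of $\langle\pi(\cdot)\xi,\xi'\rangle\langle\sigma(\cdot)\eta,\eta'\rangle$ has norm at most
$$\|P_\tau(\xi\otimes\eta)\|\,\|P_\tau(\xi'\otimes\eta')\|\le\|P_\tau(\xi\otimes\eta)\|^2+\|P_\tau(\xi'\otimes\eta')\|^2.$$
Summing with the weights gives
$$\|uv\|_\omega\le[\mu_u,\mu_v].\tag{10}$$

Call a bounded net $(u_\alpha)$ in $A$ *vanishing* if $(u_\alpha)_\pi\to0$ for every $\pi$. We claim that
$$[\mu_{u_\alpha},\nu]\to0\quad\text{if $(u_\alpha)$ is vanishing and $\nu$ is carried by $\partial$.}\tag{11}$$

Let $(s_m)$ escape and let $t\in\partial$. We can choose an escaping sequence $(t_n)$ with $|\theta(s_m,t_n)-\theta(s_m,t)|<1/n$ for $m\le n$. By 0-clustering, every convergent subsequence of $\theta(s_m,t)$ has limit $0$. So $\theta(s_m,t)\to0$, and dominated convergence gives $\int\theta(s_m,\cdot)\,d\nu\to0$. Since $(s_m)$ was arbitrary, the function
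$$\pi\mapsto\sup_{s\in\mathcal S_\pi}\int\theta(s,\cdot)\,d\nu$$
lies in $c_0(\widehat G)$. As $\mu_u(\mathcal S_\pi)=2\|u_\pi\|_\omega$, this proves (11).

Call a commutative Banach algebra $B\supset A$ *admissible* if it has the following two properties.

- $B=A\oplus J$ topologically, with $J^2=0$.
- There is a constant $C$ such that, for each $y\in J$, some positive measure $\nu_y$ on $\partial$ satisfies $\|\nu_y\|\le C\|y\|$ and $\|uy\|\le[\mu_u,\nu_y]$ for all $u\in A$.

The algebra $A$ is admissible, with $J=0$. We show that if $B$ is admissible, then $B^{**}$ with the first Arens product $\Box$ is commutative and admissible. Commutativity of $B^{**}$ is equivalent to Arens regularity of $B$, so induction then finishes the proof.

Since $A$ is an $\ell^1$-sum of finite-dimensional spaces, $A^{**}=A\oplus I$, where $I$ consists of the elements whose $\pi$-components all vanish. Hence $B^{**}=A\oplus J'$ with $J'=I\oplus J^{**}$.

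By Goldstine's theorem, each $Y\in J'$ is the weak\* limit of a net $v_\beta+y_\beta$, with $(v_\beta)$ vanishing and $y_\beta\in J$. Both nets can be bounded by a fixed multiple of $\|Y\|$. Along a subnet, $\mu_{v_\beta}+\nu_{y_\beta}$ converges weak\* to a measure $\nu_Y$. This measure gives mass zero to each $\overline{\mathcal S_\pi}$, so it is carried by $\partial$. By (10) and weak\* lower semicontinuity of the norm,
$$\|uY\|\le[\mu_u,\nu_Y]\qquad(u\in A).$$

For $x\in J$, (11) gives $xY=\lim_\beta xv_\beta=0$. Now write any $X\in J'$ as the limit of a net $u_\alpha+x_\alpha$ of the same kind. Then $X\Box Y=\lim_\alpha u_\alpha Y=0$, again by (11). Thus $J'\Box J'=0$. Since $A$ is central in $B^{**}$, the algebra $B^{**}$ is commutative and admissible. ∎

## 4. Lie groups: proof of Theorem B(2) and B(3)

Let $G_0$ be a compact connected Lie group. Fix a maximal torus, positive roots with half-sum $\varrho$, and an invariant inner product. Write $V_\mu$ for the irreducible module of highest weight $\mu$.

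For a set $J$ of simple roots, let $V_\mu^J$ be the sum of the weight spaces of $V_\mu$ with weights in $\mu-\mathbb Z_+J$. It is the irreducible module of highest weight $\mu$ for the Levi subgroup associated with $J$. Its dimension depends only on the numbers $(\mu,\alpha)$, $\alpha\in J$.

Call a sequence $(\mu_n)$ of dominant weights *of type $J$* if $(\mu_n,\alpha)$ is constant for $\alpha\in J$ and tends to infinity for the other simple roots. Every sequence has a subsequence of some type.

**Lemma 3.** *Let $(\mu_n)$ have type $J$, and let $H$ be a finite-dimensional unitary $G_0$-module. Suppose that $w_n\in H\otimes V_{\mu_n}$ has norm at most one and is killed by all positive root vectors. Then $\operatorname{dist}(w_n,H\otimes V^J_{\mu_n})\to0$.*

*Proof.* Let $\mathcal D=2\sum_{\alpha>0}E_\alpha^*E_\alpha$, with the root vectors $E_\alpha$ normalized as in the Casimir element. By the Casimir formula, $\mathcal D$ acts on the weight space $\mu_n-\kappa$ of $V_{\mu_n}$ by the scalar
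$$|\mu_n+\varrho|^2-|\mu_n-\kappa+\varrho|^2=2(\mu_n+\varrho,\kappa)-|\kappa|^2.$$
This scalar is at least $2(\varrho,\kappa)$, because $|\mu_n-\kappa|\le|\mu_n|$.

Suppose that these scalars stay bounded along a subsequence, with $\kappa=\kappa_n$. Then $\kappa_n$ is bounded, and hence so is $(\mu_n,\kappa_n)$. This forces $\kappa_n\in\mathbb Z_+J$ eventually. Therefore $\mathcal D\ge t_n$ on $(V_{\mu_n}^J)^\perp$ for some numbers $t_n\to\infty$.

Since $(1\otimes E_\alpha)w_n=-(E_\alpha\otimes1)w_n$, we obtain
$$t_n\operatorname{dist}(w_n,H\otimes V^J_{\mu_n})^2\le\langle(1\otimes\mathcal D)w_n,w_n\rangle=\langle(\mathcal D\otimes1)w_n,w_n\rangle\le\|\mathcal D|_H\|.\qquad∎$$

### Proof of B(2)

Since $\theta\le\|\Theta\|$, 0-clustering of $\|\Theta\|$ implies 0-clustering of $\theta$.

Conversely, suppose that $(\pi_m)$ and $(\sigma_n)$ escape and that $\lim_n\|\Theta(\pi_m,\sigma_n)\|>\epsilon>0$ for all $m$. Let $G_0$ be the identity component of $G$. Each $\sigma_n|_{G_0}$ is a sum of at most $[G:G_0]$ irreducibles. Passing to a subsequence, we may write it as $\bigoplus_{i=1}^\ell V_{\mu_n^i}$, where $\ell$ is fixed and $(\mu_n^i)_n$ has type $J_i$.

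The spaces $U_n=\bigoplus_iV^{J_i}_{\mu_n^i}$ have a constant dimension $D$. Choose an orthonormal basis $\eta_{n,1},\dots,\eta_{n,D}$ of each. These choices do not depend on $m$.

Fix $m$. The top eigenspace of $\Theta(\pi_m,\sigma_n)$ is $G_0$-invariant, so it contains a unit highest weight vector $w$. By Lemma 3, for large $n$ the projection of $w$ onto $H_{\pi_m}\otimes U_n$ has squared norm at least $1/2$. So there are an index $j=j(m,n)$ and a unit vector $\xi_{m,n}$ with $|\langle w,\xi_{m,n}\otimes\eta_{n,j}\rangle|^2\ge1/(2D)$. Since $\Theta\ge0$, for large $n$ we get
$$\theta\big((\pi_m,\xi_{m,n}),(\sigma_n,\eta_{n,j})\big)\ge\frac{\epsilon}{2D}.$$

Take a diagonal subsequence in $n$ so that, for each $m$, $\xi_{m,n}\to\xi_m$ and $j(m,n)$ is eventually a constant $j(m)$. Then take a subsequence in $m$ on which $j(m)$ is a constant $j$. For every remaining $m$,
$$\liminf_n\theta\big((\pi_m,\xi_m),(\sigma_n,\eta_{n,j})\big)\ge\frac{\epsilon}{2D}.$$
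Passing to further subsequences so that the iterated limit exists, we see that $\theta$ does not 0-cluster. ∎

### Proof of B(3)

Suppose that the Lie algebra is not simple. Then either $G$ has infinitely many one-dimensional representations, or $G$ maps onto a product of two infinite compact groups. In both cases there are escaping sequences with every $\pi_m\otimes\sigma_n$ irreducible. Then $\|\Theta(\pi_m,\sigma_n)\|=1$, and the algebra is not Arens regular.

Now suppose that the Lie algebra is simple, and let $\sigma_n=V_{\mu_n}$ escape. We may assume that $(\mu_n)$ has type $J$. The set $J$ is proper because the $\mu_n$ are distinct. So the connected centre $S$ of the associated Levi subgroup $L$ is a nontrivial torus.

Fix $\pi$, and choose an irreducible submodule $V_{\nu_n}\subset H_\pi\otimes V_{\mu_n}$ of largest dimension. The difference $\nu_n-\mu_n$ is a weight of $\pi$, so it is bounded. Weyl's dimension formulas for $G$ and $L$ give
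$$\frac{\dim V_{\nu_n}}{\dim V_{\mu_n}}=\frac{\dim V^J_{\nu_n}}{\dim V^J_{\mu_n}}\prod_{\alpha>0,\ \alpha\notin\mathbb ZJ}\frac{(\nu_n+\varrho,\alpha)}{(\mu_n+\varrho,\alpha)},$$
and the product tends to $1$.

The orthogonal projection $V^J_{\nu_n}\to H_\pi\otimes V^J_{\mu_n}$ is $L$-equivariant. By Lemma 3 it is nonzero for large $n$, and hence injective. The torus $S$ acts by scalars on $V^J_{\nu_n}$ and on $V^J_{\mu_n}$. So the image lies in $H'\otimes V^J_{\mu_n}$ for a single $S$-weight space $H'$ of $H_\pi$. Since $\dim H'\le\int_S|\chi_\pi|$, we conclude that
$$\limsup_n\|\Theta(\pi,\sigma_n)\|^{1/a}\le\int_S\frac{|\chi_\pi(s)|}{d_\pi}\,ds .$$

By Ragozin's theorem [Ra], the invariant measure on a noncentral conjugacy class of $G$ has an absolutely continuous convolution power. Hence $\chi_\pi(s)/d_\pi\to0$ as $\pi\to\infty$ for every noncentral $s$. The centre of $G$ is finite, so the integral tends to $0$ by dominated convergence. Thus $\|\Theta\|$ 0-clusters. ∎

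## 5. Proof of Theorem B(4)

Let $G=\prod_{i\ge1}S_{i+2}$. Let $\rho_i$ be the standard irreducible representation of the $i$-th symmetric group in this product; it is real, of dimension $i+1$. Each $\pi\in\widehat G$ has the form $\bigotimes_i\pi_i$, with almost all $\pi_i$ trivial.

Let $t(\pi)$ be the largest $i$ with $\pi_i$ nontrivial. Let $r(\pi)$ be the largest $i\le t(\pi)$ with $\pi_i\ne\rho_i$. Each is $0$ if there is no such $i$. Put $b(\pi)=r(\pi)!$ if $r(\pi)\ge1$ and $\pi_{r(\pi)}$ is trivial, and $b(\pi)=1$ otherwise. Define
$$\omega(\pi)=t(\pi)!\;b(\pi).$$

**$\omega$ is a weight.** Let $\tau\subset\pi\otimes\sigma$, with $k=t(\pi)\le n=t(\sigma)$. If $k=n$, then $\omega(\tau)\le n!^2\le\omega(\pi)\omega(\sigma)$. If $k<n$, then $\tau_i=\sigma_i$ for $i>k$, so $t(\tau)=n$. In that case $b(\tau)=b(\sigma)$ if $r(\tau)>k$, and $b(\tau)\le k!$ otherwise. Either way, $\omega(\tau)\le\omega(\pi)\omega(\sigma)$.

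**$\|\Theta\|$ does not 0-cluster.** The representation $\sigma^{(n)}=\rho_1\otimes\dots\otimes\rho_n$ has weight $n!$. For $1\le m<n$, the product $\sigma^{(m)}\otimes\sigma^{(n)}$ contains $\rho_{m+1}\otimes\dots\otimes\rho_n$, which has weight $m!\,n!$. So $\|\Theta(\sigma^{(m)},\sigma^{(n)})\|=1$.

**$\theta$ does 0-cluster.** Suppose that $1\le k=t(\pi)<t(\sigma)$ and $r(\sigma)\ne k$. By the case analysis above, $\omega(\tau)\le\omega(\pi)\omega(\sigma)/k$, except possibly when $r(\tau)=k$ and $\tau_k$ is trivial.

If such an exceptional $\tau$ occurs, then $r(\sigma)<k$. So $\sigma_k=\rho_k$, and hence $\pi_k=\rho_k$. The exceptional constituents then lie in the subspace fixed by the $k$-th factor of $G$.

The fixed space of $\rho_k\otimes\rho_k$ is spanned by $(k+1)^{-1/2}\sum_ie_i\otimes e_i$. Let a product vector $\xi\otimes\eta$ have reduced density matrices $x$ and $y$ in the $k$-th coordinate. Its projection onto the fixed subspace has squared norm $\operatorname{Tr}(xy^{T})/(k+1)\le1/k$. Therefore
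$$\theta((\pi,\xi),(\sigma,\eta))\le2/k .$$

Along any escaping sequence, $t\to\infty$. Given two escaping sequences, pass to a subsequence of the second on which $r$ is constant or tends to infinity. The last estimate then shows that the iterated limit is $0$. By B(1), $A(G,\omega)$ is Arens regular. ∎

## 6. Proof of Theorem C

If $\Omega$ is bounded, then so is $\omega$. Hence $A(G,\omega)=A(G)$ completely isomorphically, and this algebra is operator amenable by Ruan's theorem [Ru].

Conversely, operator amenability gives a virtual diagonal, say of norm $K$. This yields an approximate diagonal $(m_\alpha)$ of norm at most $K$ in
$$A(G,\omega)\widehat\otimes A(G,\omega)=A(G\times G,\omega\times\omega);$$
see [Ru, LS]. As in [LS], we use the averaging map $Rw(s)=\int_Gw(sr,r)\,dr$, which goes back to Johnson.

If $w(s,t)=\langle(\pi(s)\otimes\tau(t))\xi,\eta\rangle$, then $Rw(s)=\langle(\pi(s)\otimes1)P_1\xi,\eta\rangle$, where $P_1$ projects onto the invariant vectors of $\pi\otimes\tau$. This vanishes unless $\tau=\bar\pi$. Therefore the functions $f_\alpha=Rm_\alpha$ satisfy
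$$\|f_\alpha\|_\Omega\le K,\qquad f_\alpha(e)\to1.$$

Fix $\sigma\in\widehat G$ and put $u=\chi_\sigma/d_\sigma$. Write $u(st^{-1})=\sum_ia_i(s)b_i(t)$, a finite sum with trigonometric polynomials $a_i,b_i$. Then
$$u(st^{-1})-1=\sum_i(a_i(s)-a_i(t))\,b_i(t),$$
so $(u(st^{-1})-1)m_\alpha\to0$. Applying $R$ gives $\|uf_\alpha-f_\alpha\|\to0$.

For $f\in A(G)$, define $\nu_f(\pi)=f_\pi(e)$, so that $|\nu_f(\pi)|\le\|f_\pi\|$. Let $N^\tau_{\sigma\pi}$ be the multiplicity of $\tau$ in $\sigma\otimes\pi$, and consider the stochastic matrix
$$P(\pi,\tau)=\frac{N^\tau_{\sigma\pi}\,d_\tau}{d_\sigma d_\pi}.$$
Then $\nu_{uf}=\nu_fP$. Indeed, neither side changes when $f$ is averaged over conjugations, and the identity is clear for characters.

Put $\nu_\alpha=\nu_{f_\alpha}$ and $p_\alpha=|\nu_\alpha|$. We have
$$\liminf\|p_\alpha\|_1\ge1,\qquad\sum_\pi p_\alpha(\pi)\Omega(\pi)\le K,\qquad\|\nu_\alpha P-\nu_\alpha\|_1\to0 .$$
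Since $p_\alpha P\ge|\nu_\alpha P|$ and $\|p_\alpha P\|_1=\|\nu_\alpha\|_1$, it follows that
$$\|p_\alpha P-p_\alpha\|_1\le2\|\nu_\alpha P-\nu_\alpha\|_1\to0 .$$

If $P(\pi,\tau)>0$, then $\sigma\subset\bar\pi\otimes\tau$, so $\Omega(\sigma)\le\Omega(\pi)\Omega(\tau)$. Since $\Omega\ge1$, the bounded function $\Omega'=\min(\Omega,\Omega(\sigma))$ also satisfies $\Omega(\sigma)\le\Omega'(\pi)\Omega'(\tau)$. Thus
$$2\,\Omega(\sigma)^{1/2}\le\Omega'(\pi)+\Omega'(\tau).$$
Multiply by $p_\alpha(\pi)P(\pi,\tau)$ and sum over $\pi$ and $\tau$. This gives
$$2\,\Omega(\sigma)^{1/2}\|p_\alpha\|_1\le2K+\Omega(\sigma)\|p_\alpha P-p_\alpha\|_1 .$$
In the limit, $\Omega(\sigma)\le K^2$.

For sharpness, take $G=\mathbb T$ and $c\ge1$. Let $\omega(\pm1)=c^2$, and let $\omega(n)=c$ otherwise. The approximate diagonal $N^{-1}\sum_{n=2}^{N+1}z^n\otimes z^{-n}$ has norm $c^2$, while $\sup\Omega=c^4$. ∎
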